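\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{A short proof that symmetry delays rendezvous\\ on the complete graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players look for each other among $n$ locations, of which they have no common numbering. Each visits
one location per round. With different strategies they can meet after $\frac{n+1}{2}$ rounds on average,
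and no sooner.

Bonamy, Pilipczuk and Sereni proved that, for every $n\geq 2$, players who must use the same strategy need
at least $\frac{n+1}{2}+\eps n$ rounds on average, with $\eps=2^{-36}$, even if the game is cut off after
$n$ rounds.

We give a short, self-contained proof of this theorem, with $\eps=\frac{1}{32}$. It consists of one
transposition, the inequality $2p(1-p)\leq\frac12$, and a linear recurrence.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{rendezvous game on the complete graph}, posed by Alpern in 1976 (see~\cite{Alpern02}), each of
two players chooses one of $n$ locations in every round, until their choices coincide. The players cannot
communicate and have no shared names for the locations. They want the expected number of rounds to be small.

If they may agree on roles beforehand, then one of them can stay put while the other goes through the
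locations one by one. This \emph{wait-for-mommy} solution takes $\frac{n+1}{2}$ rounds on average, which
Anderson and Weber~\cite{AW90} showed to be optimal. In the \emph{symmetric} game, the players must instead
run independent copies of a single randomised strategy. Anderson and Weber found one that takes about
$0.829n$ rounds for large $n$. Their strategy is optimal for $n=2$~\cite{AW90} and $n=3$~\cite{Weber12}.
It has been improved for $n=4$~\cite{Weber09} and, in recent preprints, for every $n\geq4$~\cite{CFK1} and
in the leading constant~\cite{CFK2,Du26}.

Two approaches show that symmetry costs a linear number of rounds. The first is asymptotic. Dani, Hayes,
Moore and Russell~\cite{DHMR16} separate frequently visited locations from rarely visited ones, estimate a
permanent, and obtain the lower bound $0.638n-o(n)$. Building on their estimate, Du~\cite{Du26} gives a
computer-assisted bound of $0.811n-o(n)$.

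The second approach, due to Bonamy, Pilipczuk and Sereni~\cite{BPS20}, gives the bound
$\frac{n+1}{2}+2^{-36}n$ for every $n\geq 2$, using only the first $n$ rounds. They divide the possible
sequences of moves into passive and active ones. For two sequences of the same kind, they find many pairs of
disjoint edges in an auxiliary graph and deduce that a suitable count of meetings has large variance. A
fourth-moment estimate and the Paley--Zygmund inequality then bound the probability of no meeting from
below. The journal version, joint with Weber~\cite{BPSW23}, adds a variant based on a theorem of Ahlswede
and Katona, which gives the constant $\frac{1}{3600}$ for $n\geq16$.

\paragraph*{Our contribution.}
We reprove the theorem of~\cite{BPS20}, in the same model and for every $n\geq 2$, with $\frac1{32}$ in
place of $2^{-36}$; see Theorem~\ref{thm:main}. The proof needs no classification of sequences or
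locations, no higher moments and no limits, and it relies on no earlier result. It does not improve the
asymptotic constants of~\cite{DHMR16,Du26}.

The idea is to force a meeting in round $t$ by applying one transposition to the permutation that relates
the players' numberings. This can destroy a meeting in an earlier round $s$ only if \emph{exactly one} of
the players visits the same location in rounds $s$ and $t$. Under wait-for-mommy that condition always
holds, but for independent, identically distributed players it has probability at most $\frac12$. The
resulting recurrence shows that a symmetric strategy gets at most halfway from uniformly random play to
wait-for-mommy.

The transposition is a standard device. It is the usual coupling in the Poisson approximation of the number
of fixed points of a random permutation (see~\cite{BHJ92,CDM05}), and Erd\H{o}s and Spencer~\cite{ES91} use
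a similar exchange for Latin transversals. The fact that two independent tosses of a coin agree with
probability at least $\frac12$ is also how symmetry enters in~\cite{BPS20}, where the coin decides between
passive and active. Rounds in which one player waits and the other wanders are already central
in~\cite{DHMR16}. What we add is the combination in Lemma~\ref{lem:main}, which uses a separate coin for
each pair of rounds.

\section{The model and the problem}\label{sec:model}

We use the model and terminology of~\cite{BPS20}. Write $[n]\coloneqq\{1,\ldots,n\}$. A \emph{tactic} is a
sequence $x=(x_1,\ldots,x_n)\in[n]^n$, which lists a player's locations in rounds $1,\ldots,n$ under her
private numbering. A \emph{strategy} is a probability distribution on $[n]^n$.

In the symmetric game with strategy $\sigma$, three objects are sampled independently: two tactics $x$
and~$y$, each with distribution $\sigma$, and a uniformly random permutation $\pi$ of $[n]$. The
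permutation, called the \emph{binding}, translates the first player's numbering into the second's. The
players \emph{meet} in round $t$ if $\pi(x_t)=y_t$, and their \emph{waiting time} is
\[
T\coloneqq\min\bigl(\{t\in[n]\colon \pi(x_t)=y_t\}\cup\{n+1\}\bigr).
\]
Thus players who fail in all $n$ rounds are charged only $n+1$, and a lower bound on $\Exp T$ also applies
to the game with no time limit.

\begin{theorem}\label{thm:main}
For every $n\geq2$ and every strategy $\sigma$, the waiting time in the symmetric game satisfies
\[
\Exp T\;\geq\;\frac{n+1}{2}+\frac{n-1}{16}\;\geq\;\frac{n+1}{2}+\frac{n}{32}.
\]
\end{theorem}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1}}\label{sec:proof}

Throughout this section, $n\geq 2$ and $\sigma$ are fixed.

\subsection{A recurrence gives high expected waiting time}

The theorem rests on the following inequality.

\begin{lemma}\label{lem:main}
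For every $t\in[n]$,
\[
n\cdot\Pb(T=t)\leq\Pb(T\geq t)+\frac{t-1}{2n}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:main}]
Put $q_t\coloneqq\Pb(T>t)$. As $\Pb(T=t)=q_{t-1}-q_t$ and $\Pb(T\geq t)=q_{t-1}$, the lemma says that
\[
q_t\geq\Bigl(1-\frac1n\Bigr)q_{t-1}-\frac{t-1}{2n^2}.
\]
We have $q_0=1$ and $\bigl(1-\frac1n\bigr)\bigl(1-\frac{t-1}{n}\bigr)-\frac{t-1}{n^2}=1-\frac tn$, so
induction on $t$ gives
\begin{equation}\label{eq:halfway}
q_t\geq\frac12\Bigl(1-\frac tn\Bigr)+\frac12\Bigl(1-\frac1n\Bigr)^{t}\qquad\text{for }0\leq t\leq n.
\end{equation}
Summing over $t$ and using $\bigl(1-\frac1n\bigr)^n\leq\frac1e<\frac38$, we obtain
\begin{align*}
\Exp T=\sum_{t=0}^n q_t
&\geq\frac{n+1}{4}+\frac12\left(n-(n-1)\Bigl(1-\frac1n\Bigr)^{n}\right)\\
&\geq\frac{n+1}{4}+\frac n2-\frac{3(n-1)}{16}
=\frac{n+1}{2}+\frac{n-1}{16}.
\end{align*}
The second inequality of the theorem holds because $n-1\geq n/2$.
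\end{proof}

\subsection{One transposition forces a rendezvous}

We first prove a version of Lemma~\ref{lem:main} for two fixed tactics. Symmetry plays no part in it.

\begin{definition}
Given tactics $x,y$ and a round $t$, call a round $s<t$ \emph{mixed} if exactly one of the equalities
$x_s=x_t$ and $y_s=y_t$ holds. Let $M_t(x,y)$ be the number of mixed rounds.
\end{definition}

\begin{lemma}\label{lem:swap}
Fix tactics $x,y$ and a round $t\in[n]$, and let $\Pb_\pi$ denote probability over the binding alone. Then
\[
n\cdot\Pb_\pi(T=t)\leq\Pb_\pi(T\geq t)+\frac{M_t(x,y)}{n}.
\]
\end{lemma}

\begin{proof}
Let $\pi'$ be $\pi$ followed by the transposition of the values $\pi(x_t)$ and $y_t$, with $\pi'=\pi$ if
these values are equal. Then $\pi'(x_t)=y_t$. Let $T'$ be the waiting time of $x$ and $y$ under the
binding~$\pi'$.

Every permutation that sends $x_t$ to $y_t$ arises as $\pi'$ from exactly $n$ permutations $\pi$, one for
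each value of $\pi(x_t)$. This applies in particular to every permutation with waiting time $t$, so
\begin{equation}\label{eq:count}
\Pb_\pi(T'=t)=n\cdot\Pb_\pi(T=t).
\end{equation}

Suppose that $\pi(x_s)=y_s$ in a round $s<t$ that is not mixed. We claim that $\pi'(x_s)=y_s$ too.
If $x_s=x_t$ and $y_s=y_t$, this is the equality $\pi'(x_t)=y_t$. If $x_s\neq x_t$ and $y_s\neq y_t$, then
the value $\pi(x_s)=y_s$ is neither $\pi(x_t)$ nor $y_t$, so the transposition leaves it in place.

Consequently, if $T'=t$, then either $T\geq t$ or $\pi(x_s)=y_s$ for some mixed round $s$. Each event
$\pi(x_s)=y_s$ has probability $\frac1n$, so the lemma follows from~\eqref{eq:count} and the union bound.
\end{proof}

\subsection{Symmetry finishes the proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $s<t$. The tactics $x$ and $y$ are independent samples from $\sigma$, so the events $x_s=x_t$ and
$y_s=y_t$ are independent and have the same probability, say $p$. Round $s$ is therefore mixed with
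probability $2p(1-p)\leq\frac12$. Hence $\Exp M_t(x,y)\leq\frac{t-1}{2}$, and averaging
Lemma~\ref{lem:swap} over $x$ and $y$ gives the result.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}
The argument determines the cost of symmetry in the $n$-round game to within a factor of two, for every
$n$. Players who choose an independent, uniformly random location in each round have expected waiting time
$U_n\coloneqq\sum_{t=0}^n\bigl(1-\frac1n\bigr)^t$. Together with~\eqref{eq:halfway}, this shows that
\[
\frac12\Bigl(U_n-\frac{n+1}{2}\Bigr)\;\leq\;\min_\sigma\Exp T-\frac{n+1}{2}\;\leq\;U_n-\frac{n+1}{2}.
\]
\end{remark}

\end{document}
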